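\documentclass{llncs}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newcommand{\NP}{$\mathcal{NP}$}

\title{Recognizing Confluent Graphs is NP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\let\doendproof\endproof
\renewcommand{\endproof}{\qed\doendproof}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
A \emph{confluent drawing} displays a possibly dense graph as a crossing-free system of tracks, in which two vertices are adjacent exactly when a smooth curve joins them. The complexity of deciding whether a graph has such a drawing has been open since the model was introduced in 2003. We prove that the problem is \NP-complete, whether or not the curves may intersect themselves, and even for bipartite graphs. We also show that every confluent graph with $m$ edges has a drawing with $O(m^3)$ junctions, and that the two conventions on self-intersections define different graph classes.
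\end{abstract}

\section{Introduction}

Many networks that one would like to draw, such as call graphs and social networks, contain large cliques or bicliques. With one curve per edge, these subgraphs cause a large number of crossings. Several drawing standards therefore leave the edges of a dense subgraph implicit. In the \emph{intersection-link representations} of Angelini, Da Lozzo, Di Battista, Frati, Patrignani, and Rutter~\cite{ilr}, a clique is a pile of overlapping rectangles. In the \emph{confluent drawings} of Dickerson, Eppstein, Goodrich, and Meng~\cite{degm}, edges merge and split like railway tracks, so that a single track can carry a whole biclique.

This paper concerns the recognition problem for the second standard. The {\sc Confluence} problem asks whether a given graph has a crossing-free track system in which two vertices are adjacent if and only if they are joined by a smooth curve without self-intersections. The {\sc Strong Confluence} problem~\cite{hpss} asks the same question with self-intersections allowed. Both conventions are in use; for instance, the second is the one adopted in~\cite{strict}. There are two difficulties. An edge may be drawn many times, which makes it hard to control drawings by gadgets. Moreover, the definition places no limit on the size of a drawing.

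Dickerson et al.~\cite{degm} gave heuristics for the problem, and Eppstein, Goodrich, and Meng~\cite{delta} expected it to be hard. Two earlier results come closest to settling it. Hui, Pelsmajer, Schaefer, and \v{S}tefankovi\v{c}~\cite{hpss} proved that {\sc Strong Confluence} is in \NP, and left the complexity of {\sc Confluence} open. Eppstein, Holten, L\"offler, N\"ollenburg, Speckmann, and Verbeek~\cite{strict} restated the question and proved \NP-completeness for \emph{strict} drawings, in which each edge has exactly one curve and no curve joins a vertex to itself. Both their reduction and their bound on the size of a drawing depend on strictness, as does the later work in~\cite{widths,fgkn}. To our knowledge, neither unrestricted problem was known to be \NP-hard, and no bound was known on the size of the drawings needed for {\sc Confluence}.

Our reduction parallels an idea from~\cite{ilr}. Seen from the rest of an intersection-link representation, a clique behaves like a path that can be reached from both sides and whose vertices can be permuted freely. This path is called a \emph{linear saturator}; for two cliques, the paths form the spine of a $2$-page book embedding. The sparse edges restrict the permutation, and finding a good permutation is the hard part. We produce a similar effect in confluent drawings by means of two bicliques. No rectangles are available to hold the spine in place, so we make it part of the graph and force the permuted objects to cross it one at a time. We obtain the following results.

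\begin{itemize}
\item In Section~\ref{se:hardness} we prove that {\sc Confluence} and {\sc Strong Confluence} are \NP-hard, even for bipartite graphs that are the union of two bicliques and a graph of maximum degree two.
\item In Section~\ref{se:size} we prove that $O(m^3)$ junctions suffice to draw any confluent graph with $m$ edges. It follows that both problems are \NP-complete. The proof sparsifies a planar graph while preserving the existence of certain perfect matchings. Small graphs that mimic matchings or path packings were studied by Eppstein and Vazirani~\cite{ev} and by Wahlstr\"om~\cite{wahl}; here we need polynomial size and planarity together.
\item In Section~\ref{se:separation} we exhibit a confluent graph that is not strongly confluent. Hence the two problems are distinct, and the upper bound of~\cite{hpss} does not cover {\sc Confluence}.
\end{itemize}

Section~\ref{se:conclusions} lists some questions that remain open.

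\section{Train-Track Model}\label{se:model}

We use the usual formalization by train tracks~\cite{hpss,strict}. Let $G=(V,E)$ be a simple graph. A \emph{track system} on $V$ is a finite plane multigraph in which:
\begin{itemize}
\item the nodes are the vertices in $V$ and further points, called \emph{junctions};
\item the edges, called \emph{arcs}, are smooth curves; and
\item the arcs at a junction have a common tangent line there.
\end{itemize}
The arc ends at a junction are thus divided into two \emph{sides}, each of which is consecutive around the junction. Conversely, a plane multigraph with such a division at each junction can be turned into a track system by bending its arcs.

A \emph{smooth walk} is a walk between two distinct vertices whose inner nodes are junctions and which, at each passage through a junction, enters by one side and leaves by the other. It is \emph{simple} if it repeats no node. A track system is:
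\begin{enumerate}
\item a \emph{confluent drawing} of $G$ if $E$ is the set of pairs joined by simple smooth walks; and
\item a \emph{strongly confluent drawing} of $G$ if $E$ is the set of pairs joined by smooth walks.
\end{enumerate}
A graph is \emph{(strongly) confluent} if it has a (strongly) confluent drawing. To treat both cases at once, we use the word \emph{route} for a simple smooth walk in the first case and for a smooth walk in the second. Two edges are \emph{independent} if they have no common endpoint.

The next two lemmas hold for both kinds of drawings. The first is a precise form of the observation in~\cite{degm} that merging independent edges requires a $4$-cycle.

\begin{lemma}\label{le:splice}
Let $ab$ and $cd$ be independent edges with routes $P$ and $Q$ that meet. Then there is a route that follows $P$ from $a$ to its first node on $Q$, and then follows $Q$ to $c$ or to $d$. Consequently, each of the four vertices is adjacent to an endpoint of the other edge, and $ab$ and $cd$ lie on a common $4$-cycle.
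\end{lemma}

\begin{proof}
The first node $p$ of $P$ on $Q$ is a junction. Cut $Q$ at a passage through $p$. One of the two parts leaves $p$ by the side opposite to the one by which $P$ arrives. Appending this part to the initial part of $P$ gives a smooth walk. By the choice of $p$, this walk is simple if $P$ and $Q$ are. Hence $a$ is adjacent to $c$ or to $d$, and symmetrically for $b$, $c$, and $d$. Finally, a bipartite graph between $\{a,b\}$ and $\{c,d\}$ without isolated vertices has a perfect matching, which completes the $4$-cycle.
\end{proof}

\begin{lemma}\label{le:capacity}
Let $cd$, $st$, and $s't'$ be pairwise independent edges. Suppose that no edge joins $\{s,t\}$ to $\{s',t'\}$, and that $c$ is adjacent to neither $s$ nor $s'$. Then no route of $cd$ meets both a route of $st$ and a route of $s't'$.
\end{lemma}

\begin{proof}
Suppose that a route $P$ from $c$ to $d$ meets routes $Q$ of $st$ and $Q'$ of $s't'$. Since $sc\notin E$, Lemma~\ref{le:splice} gives a route $R$ from $s$ to $d$ that ends with a final part of $P$, starting at a node of $Q$. In the same way we get a route $R'$ from $s'$ to $d$ that ends with a final part of $P$, starting at a node of $Q'$. One of these final parts contains the other, so by symmetry we may assume that $R$ meets $Q'$. Lemma~\ref{le:splice}, applied to $sd$ and $s't'$, shows that $s$ is adjacent to $s'$ or to $t'$, a contradiction.
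\end{proof}

As in~\cite{ilr}, it is useful to replace a drawing by an ordinary planar graph. For a simple graph $H$ with node set $V\cup N$, where $N\cap V=\emptyset$, and for $X\subseteq V$, let $H_X$ be the subgraph induced by $N\cup X$. We call $H$ a \emph{skeleton} of $G$ if (i) $H$ is planar; (ii) $H_\emptyset$ has a perfect matching; and (iii) for every two-element set $X\subseteq V$, the graph $H_X$ has a perfect matching if and only if $X\in E$.

\begin{lemma}\label{le:skeleton}
Every confluent graph has a skeleton. Conversely, if $G$ has a skeleton with node set $V\cup N$, then it has a confluent drawing with at most $|N|/2$ junctions.
\end{lemma}

\begin{proof}
Let $H$ be any graph on $V\cup N$ and let $M$ be a perfect matching of $H_\emptyset$. By taking symmetric differences with $M$, we see that $H_{\{u,v\}}$ has a perfect matching if and only if it contains a path from $u$ to $v$ whose edges are alternately outside and inside $M$.

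Take a confluent drawing of $G$ and delete its loops, which no simple walk uses. Split each junction into two nodes, one for each side, and join them by an edge of $M$. This preserves planarity, because the sides are consecutive. Simple smooth walks correspond to alternating paths as above, so deleting duplicate edges gives a skeleton.

Conversely, take a planar drawing of a skeleton and contract each edge of a perfect matching $M$ of $H_\emptyset$ to a junction, whose sides are given by the two endpoints. Again, simple smooth walks correspond to alternating paths. Junctions with an empty side lie on no smooth walk and can be deleted.
\end{proof}

\section{Hardness Results on Confluent Drawings}\label{se:hardness}

The goal of this section is the following theorem.

\begin{theorem}\label{th:hard}
{\sc Confluence} and {\sc Strong Confluence} are \NP-hard, even for bipartite graphs that are the union of two vertex-disjoint bicliques and a graph of maximum degree two.
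\end{theorem}

We reduce from {\sc $3$-Partition}. An instance consists of positive integers $B,a_1,\dots,a_{3q}$ with $\sum_i a_i=qB$ and $B/4<a_i<B/2$. It is \emph{positive} if the $a_i$ can be partitioned into $q$ groups of sum $B$. Deciding this is \NP-complete even if the numbers are written in unary~\cite{gj}. We assume that $q\geq 2$, and construct a graph $G$ from three ingredients; see Fig.~\ref{fig:bin}.

The \emph{spine} is a cycle in which $q$ \emph{bins} alternate with $q$ \emph{walls}. A bin is a path with $2B$ edges, called \emph{gates}. Its vertices belong alternately to two sets $D$ and $C$, with both endpoints in $D$. The $k$-th wall is a path $w^k_0,w^k_1,\dots,w^k_{10}$ from the last vertex of a bin to the first vertex of the next bin. We put $w^k_3$ in $C$ and $w^k_6$ in $D$. The other inner vertices of the wall belong to neither set.

For each number $a_i$ there is a \emph{chain} on new vertices. It has $2a_i$ independent edges $s_1t_1,\dots,s_{2a_i}t_{2a_i}$, called \emph{strands}. For $1\leq j<2a_i$, the $j$-th and the $(j+1)$-th strand are \emph{linked} by a new vertex, which is adjacent to $s_j$ and $s_{j+1}$ if $j$ is odd, and to $t_j$ and $t_{j+1}$ if $j$ is even. Thus a chain is a path. Let $S$ be the set of the vertices $s_j$ of all chains, and let $T$ be the set of the vertices $t_j$.

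Finally, we add two \emph{bicliques}: all edges between $S$ and $D$, and all edges between $T$ and $C$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[xscale=1.15,v/.style={circle,draw,fill=white,inner sep=0pt,minimum size=4.2mm,font=\small}]
\foreach \x in {0,4,8} \draw[gray] (\x,0)--(\x,1.9);
\foreach \x in {2,6} \draw[gray] (\x,0)--(\x,-1.9);
\foreach \x in {1,3,5,7} {
  \draw[gray] (\x,0.8)--(\x,1.9);
  \draw[gray] (\x,-0.8)--(\x,-1.9);
  \draw[thick] (\x,-0.8)--(\x,0.8);}
\draw[gray,line width=2pt,->] (-0.7,1.9)--(8.7,1.9);
\draw[gray,line width=2pt,->] (-0.7,-1.9)--(8.7,-1.9);
\draw (-0.7,0)--(8.7,0);
\draw[thick] (1,0.8)--(2,1.15)--(3,0.8);
\draw[thick] (5,0.8)--(6,1.15)--(7,0.8);
\draw[thick] (3,-0.8)--(4,-1.15)--(5,-0.8);
\foreach \x/\y in {2/1.15,6/1.15,4/-1.15} \node[circle,fill,inner sep=1.3pt] at (\x,\y) {};
\foreach \x in {0,4,8} \node[v] at (\x,0) {$d$};
\foreach \x in {2,6} \node[v] at (\x,0) {$c$};
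\foreach \x in {1,3,5,7} {
  \node[v] at (\x,0.8) {$s$};
  \node[v] at (\x,-0.8) {$t$};
  \node[fill,inner sep=2pt] at (\x,0) {};}
\end{tikzpicture}
\caption{Schematic view of a chain with four strands passing through four gates. The labels indicate membership in $C$, $D$, $S$, and $T$. Each square is a junction with sides $\{c,s\}$ and $\{d,t\}$. The gray tracks draw the two bicliques.}\label{fig:bin}
\end{figure}

The construction takes polynomial time, and there are $2qB$ gates and $2qB$ strands. The graph is bipartite: one class consists of $S$, $C$, the wall vertices of odd index, and the linking vertices adjacent to $T$. So $G$ has the form required in Theorem~\ref{th:hard}, and the theorem follows from the next two lemmas. The bicliques do not distinguish between strands, and each bin acts as a linear saturator that lines up $2B$ of them.

\begin{lemma}\label{le:positive}
If the instance is positive, then $G$ is both confluent and strongly confluent.
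\end{lemma}

\begin{proof}
Assign the groups of a solution to the bins. In each bin, list the chains of its group one after the other, and assign their strands to the gates in this order. Every chain has an even number of strands. Hence two strands linked in $S$ get gates that share a vertex of $C$, and two strands linked in $T$ get gates that share a vertex of $D$.

Draw the spine as a circle. For a strand $st$ assigned to a gate $cd$, where $s\in S$ and $c\in C$, place a junction on the gate. Place $s$ next to it inside the circle and $t$ next to it outside, and join both to the junction. Let the arcs to $c$ and $s$ form one side, and the arcs to $d$ and $t$ the other. These sides are consecutive. The junction produces exactly the pairs $cd$, $st$, $sd$, and $ct$, all of which are edges of $G$.

Draw each linking vertex and its two edges close to the circle, using one arc per edge. A link inside the circle passes over a single spine vertex, which is in $C$, and a link outside passes over a single spine vertex, which is in $D$. Therefore all vertices of $S\cup D$ lie on one face inside the circle, and all vertices of $T\cup C$ lie on the outer face.

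In the first of these faces we draw a traffic circle~\cite{degm}. This is a directed cycle with one junction for each vertex of $S\cup D$, in the order in which these vertices appear around the face. Each junction is joined to its vertex by an arc, which is directed towards the cycle for $S$ and away from it for $D$. At each junction, the incoming arcs form one side and the outgoing arcs form the other. A smooth walk through these junctions is a directed walk or the reverse of one, so it joins $S$ to $D$. Every pair in $S\times D$ is joined by a simple such walk. A second traffic circle in the outer face draws the biclique between $T$ and $C$. The result is a drawing of $G$ under both conventions.
\end{proof}

\begin{lemma}\label{le:negative}
If $G$ is confluent or strongly confluent, then the instance is positive.
\end{lemma}

\begin{proof}
Fix a drawing of either kind, and a route $R(e)$ for each edge $e$. The spine is an induced cycle of length greater than four, so by Lemma~\ref{le:splice} independent spine edges have disjoint routes. Each wall edge lies on a three-edge subpath of the spine whose inner vertices have degree two in $G$, and hence it lies on no $4$-cycle. By Lemma~\ref{le:splice} again,
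\begin{equation}\label{eq:wall}
R(e)\cap R(f)=\emptyset\quad\text{whenever $e$ is a wall edge and $f$ is independent of $e$.}
\end{equation}

We first turn the spine into a simple closed curve. Let $e_1,e_2,\dots$ be its edges in cyclic order. Choose nodes $p_i\in R(e_{i-1})\cap R(e_i)$ and paths $\ell(e_i)\subseteq R(e_i)$ from $p_i$ to $p_{i+1}$, not necessarily smooth, with the least total number of arcs. We have $p_i\neq p_{i+1}$, since $R(e_{i-1})$ and $R(e_{i+1})$ are disjoint. If $\ell(e_{i-1})$ and $\ell(e_i)$ shared a node other than $p_i$, then using it in place of $p_i$ would shorten both paths. Thus the paths $\ell(e_i)$ form a simple cycle $\ell$. It contains no vertex of a chain, because routes do not pass through vertices. We call the two components of its complement \emph{regions}. By the Jordan curve theorem, two curves must meet if their ends alternate along $\ell$ and they otherwise run in the same region.

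For $s\in S$, $t\in T$, and $1\leq k\leq q$, define the \emph{legs}
\[
L(s,k)=R(sw^k_6)\cup R(w^k_6w^k_7),\qquad L(t,k)=R(tw^k_3)\cup R(w^k_2w^k_3).
\]
Let $\gamma_k$ be the part of $\ell$ contributed by the three edges between $w^k_1$ and $w^k_4$, and let $\delta_k$ be the part contributed by the three edges between $w^k_5$ and $w^k_8$. The paths $\gamma_1,\delta_1,\dots,\gamma_q,\delta_q$ are disjoint and appear in this order along $\ell$.

(Claim A): \emph{The leg $L(s,k)$ meets $\ell$, and only in $\delta_k$. The leg $L(t,k)$ meets $\ell$, and only in $\gamma_k$.} The first leg contains $\ell(w^k_6w^k_7)$. The endpoint in $C$ of a gate is adjacent to neither $s$ nor $w^k_6$, so by Lemma~\ref{le:splice} the route $R(sw^k_6)$ avoids the routes of all gates. All other intersections with $\ell$ outside $\delta_k$ are excluded by~(\ref{eq:wall}). The argument for $L(t,k)$ is the same, using the endpoint in $D$ of a gate.

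For $v\in S\cup T$ and $k\neq h$, walk from $v$ within each of the connected sets $L(v,k)$ and $L(v,h)$ until $\ell$ is first reached. This gives a curve $\beta(v,k,h)$ that runs, apart from its ends, in the region containing $v$. By Claim~A, it joins $\delta_k$ to $\delta_h$ if $v\in S$, and $\gamma_k$ to $\gamma_h$ if $v\in T$.

(Claim B): \emph{One region contains $S$ and the other contains $T$.} Let $s\in S$ and $t\in T$ belong to different strands. Since $s$ is adjacent neither to $t$ nor to any $w^h_3$, Lemma~\ref{le:splice} and~(\ref{eq:wall}) show that the legs of $s$ are disjoint from the legs of $t$. The curves $\beta(s,1,2)$ and $\beta(t,1,2)$ are therefore disjoint. Their ends alternate along $\ell$, so $s$ and $t$ lie in different regions. There are at least three strands, so such pairs $s,t$ form a connected bipartite graph with classes $S$ and $T$. The claim follows.

(Claim C): \emph{There is a bijection $g$ from strands to gates such that, for each strand $e$, the route $R(e)$ meets $\ell$, and only in $\ell(g(e))$.} By Claim~B, $R(e)$ meets $\ell$. By~(\ref{eq:wall}), it avoids the routes of the wall edges, so it meets the route of at least one gate. The strands form an induced matching and no edge joins $C$ to $S$. Hence, by Lemma~\ref{le:capacity}, the route of a gate meets the route of at most one strand. The claim follows because there are as many strands as gates.

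(Claim D): \emph{If two strands $e$ and $e'$ are linked, then $g(e)$ and $g(e')$ belong to the same bin.} Let $y$ be the linking vertex, and let $u\in e$ and $u'\in e'$ be its neighbors. As $y$ has no neighbor on the spine, $R(uy)$ and $R(yu')$ avoid $\ell$ by Lemma~\ref{le:splice}. Extend their concatenation along $R(e)$ and along $R(e')$ until $\ell$ is first reached. We obtain a curve $\alpha$ from $\ell(g(e))$ to $\ell(g(e'))$ through the region containing $u$.

Take a third strand, and let $v$ be its endpoint in the same set, $S$ or $T$, as $u$ and $u'$. By Claim~B, $v$ lies in the same region as $u$. It is adjacent neither to $y$ nor to an endpoint of $e$ or $e'$. By Lemma~\ref{le:splice} and~(\ref{eq:wall}), the legs of $v$ avoid $\alpha$. Suppose that $g(e)$ and $g(e')$ are in different bins. Then each of the two parts of the spine between them contains a wall; let these be the $k$-th and the $h$-th. The ends of the disjoint curves $\alpha$ and $\beta(v,k,h)$ alternate along $\ell$, a contradiction.

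By Claim~D, $g$ maps all $2a_i$ strands of the $i$-th chain to one bin. By Claim~C, each bin receives exactly $2B$ strands. Thus the bins partition the numbers $a_i$ into $q$ groups of sum $B$.
\end{proof}

\section{Confluent Drawings with Polynomially Many Junctions}\label{se:size}

In this section we show that {\sc Confluence} is in \NP. By Lemma~\ref{le:skeleton}, it suffices to bound the size of a smallest skeleton. Every edge of such a skeleton is indispensable for one of the required perfect matchings, so a node of degree at least three can be charged to three of them. We prove that each triple is charged a bounded number of times.

We begin with a statement on edge-colored graphs. A \emph{tricolored graph} is a loopless multigraph whose edges are properly colored with $1$, $2$, and $3$. For every color that is missing at a node, we attach to that node a \emph{stub} of this color. An even cycle is \emph{$i$-alternating} if every second edge on it has color $i$, and it is \emph{alternating} if this holds for some $i$. Two parallel edges count as an alternating cycle.

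We use Kotzig's theorem: if a nonempty graph has exactly one perfect matching, then some edge of this matching is a bridge~\cite{kotzig,lp}. Two further parts of the next proof have precedents. Claim~A rests on a known chord argument for graphs with few perfect matchings (see, e.g.,~\cite{bogdanov}), which we repeat for completeness. Claim~C is modeled on the cubic bound of Langberg, Sprintson, and Bruck~\cite{lsb} for the number of merging nodes in minimal acyclic networks.

\begin{lemma}\label{le:tricolored}
A tricolored graph $F$ with at most six stubs and no alternating cycle has at most $3084$ nodes.
\end{lemma}

\begin{proof}
For a set $A$ of nodes, let $\partial A$ consist of the stubs at $A$ and the edges with exactly one end in $A$. For each color, the number of elements of $\partial A$ with that color has the parity of $|A|$. Hence, if $|A|$ is odd, then $|\partial A|$ is odd and $\partial A$ contains all three colors.

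(Claim A): \emph{If $|A|$ is odd and $|\partial A|=3$, then $A$ is a single node or induces a triangle.} Attach the three elements of $\partial A$ to a new node $z$. This gives a cubic tricolored graph on $A\cup\{z\}$. Consider a perfect matching of it, and let $i$ be the color of its edge at $z$. Its symmetric difference with color class $i$ consists of $i$-alternating cycles of $F$, so it is empty. Thus the three color classes are the only perfect matchings. In particular, colors $1$ and $2$ form a single cycle $Z$, since otherwise exchanging them on one cycle would give a fourth perfect matching. Number the nodes along $Z$, and call the edges of color $3$ \emph{chords}.

Suppose that $|A|\geq 5$. Then there are at least three chords, so no perfect matching contains exactly one or exactly two chords. A chord whose ends have different parity extends to a perfect matching by edges of $Z$. Hence the ends of every chord have equal parity. Choose a shortest subpath of $Z$ joining the ends $u,v$ of a chord, and let $w$ be the neighbor of $u$ on it. By minimality, the chord $ww'$ ends outside this subpath. So $u,w,v,w'$ occur in this order along $Z$, with alternating parities. The chords $uv$ and $ww'$ then extend to a perfect matching by edges of $Z$, a contradiction. Therefore $|A|\leq 3$. If $|A|=3$, then $A$ spans three edges, no two of which are parallel. This proves the claim.

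The triangles of $F$ are node-disjoint. Indeed, two triangles with a common node have a common edge, and their other four edges form an alternating cycle. Contract each triangle to a node. The result is a tricolored graph $F'$ with the same stubs.

The graph $F'$ has no alternating cycle. To see this, suppose that an $i$-alternating cycle enters a contracted triangle by color $i$ and leaves it by color $j$. The two-edge path between the corresponding nodes of the triangle has colors $j,i$ in this order, so the cycle lifts to an $i$-alternating cycle of $F$. Moreover, Claim~A, applied to preimages, shows that in $F'$
\begin{equation}\label{eq:five}
|\partial A|\geq 5\quad\text{for every set $A$ of odd size greater than one.}
\end{equation}

(Claim B): \emph{Let $A$ be the set of ends of some edges of color $1$ in $F'$, and let $r\geq 0$ be an integer with $|\partial A|\leq 6+2r$. Then $A$ contains an independent set of size at least $|A|/2-r$.} We use induction on $|A|$; the case $A=\emptyset$ is trivial. The edges of color $1$ form the only perfect matching of $F'[A]$, so one of them, say $xy$, is a bridge of $F'[A]$. Partition $A$ into $A_x\ni x$ and $A_y\ni y$ so that $xy$ is the only edge between the parts. Both parts have odd size, the sets $A_x-x$ and $A_y-y$ are again perfectly matched by color $1$, and
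\[
|\partial A_x|+|\partial A_y|=|\partial A|+2,\qquad
|\partial(A_x-x)|\leq|\partial A_x|+1,\qquad
|\partial(A_y-y)|\leq|\partial A_y|+1.
\]
If $A_x=\{x\}$, then $|\partial A_x|=3$ and hence $|\partial(A_y-y)|\leq|\partial A|$. We apply induction to $A_y-y$ with the same $r$, and add $x$ to the independent set. The case $A_y=\{y\}$ is symmetric. Otherwise, by~(\ref{eq:five}), we have $|\partial A_x|=5+2r_x$ and $|\partial A_y|=5+2r_y$ for integers $r_x,r_y\geq 0$, and the displayed equation gives $r_x+r_y\leq r-1$. Induction yields independent sets in $A_x-x$ and $A_y-y$. Their union is independent and has size at least $(|A|-2)/2-(r-1)=|A|/2-r$. This proves the claim.

Let $n'$ be the number of nodes of $F'$. Some color has at most two stubs, and we may assume that it is color~$1$. Let $A$ be the set of all nodes incident to an edge of color $1$. It misses at most two nodes. Each of these has a stub, so removing it increases the size of the boundary by at most one. Hence $|\partial A|\leq 8$, and Claim~B with $r=1$ gives an independent set $I$ with $n'\leq 2|I|+4$.

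(Claim C): $|I|\leq 512$. Replace each edge of $F'$ that has no end in $I$ by two stubs. The resulting tricolored graph is bipartite, with $I$ as one class, and it has at least $3|I|-6$ edges. So it has at most $3n'-2(3|I|-6)\leq 24$ stubs. Read colors modulo $3$. As there are no alternating cycles, colors $i$ and $i+1$ partition the nodes into paths, possibly of length zero, which we call \emph{paths of type $i$}. Each such path ends in two stubs of these colors, and each stub ends two paths. Thus there are at most $24$ paths in total, and at most $8^3=512$ ways to choose one path of each type.

If $|I|>512$, then two nodes $w,w'\in I$ lie on the same three paths. Orient each path of type $i$ so that its edges of color $i$ point towards $I$ and its edges of color $i+1$ point away from $I$. Two of the three paths visit $w$ and $w'$ in the same order; let their types be $i-1$ and $i$. Now consider the orientation of the whole graph in which color $i$ points towards $I$ and both other colors point away from $I$. It agrees with the path of type $i$, and it reverses the path of type $i-1$. Hence it has directed paths from $w$ to $w'$ and from $w'$ to $w$, and so it has a directed cycle. This cycle is $i$-alternating, a contradiction.

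We conclude that $F$ has at most $3n'\leq 3(2\cdot 512+4)=3084$ nodes.
\end{proof}

Let $H$ be a skeleton of $G=(V,E)$ with node set $V\cup N$, and let $\mathcal X=E\cup\{\emptyset\}$. An edge of $H$ is \emph{forced by} $X\in\mathcal X$ if it belongs to every perfect matching of $H_X$.

\begin{lemma}\label{le:triple}
For any $X_1,X_2,X_3\in\mathcal X$, at most $3084$ nodes of $N$ are incident to three distinct edges $e_1,e_2,e_3$ such that $e_i$ is forced by $X_i$ for $i=1,2,3$.
\end{lemma}

\begin{proof}
Choose a perfect matching $M_i$ of each $H_{X_i}$ so that $U=M_1\cup M_2\cup M_3$ has as few edges as possible. Let $W$ be the set of nodes of $N$ with degree three in $U$. It contains all the nodes to be counted. Each edge of $U$ at a node of $W$ lies in exactly one $M_i$. Therefore no cycle of $U$ through a node of $W$ has every second edge in $M_i$: switching $M_i$ along it would remove an edge from $U$ and add none.

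We define a tricolored graph $F$ on $W$. Leave a node $w\in W$ by its edge in $M_i$, and continue in $U$ through nodes of $N\setminus W$ for as long as possible. Every node of $N$ is covered by all three matchings. So the nodes passed have degree two in $U$, and the edges traversed belong alternately to $M_i$ alone and to exactly the other two matchings. The path ends either at a vertex of $V$, or at another node $w'\in W$, which it enters by an edge of $M_i$. In the first case, $w$ has a stub of color $i$ in $F$. In the second case, we represent the path by an edge $ww'$ of color $i$.

At most $|X_1|+|X_2|+|X_3|\leq 6$ edges of $U$ are incident to $V$, so $F$ has at most six stubs. An edge of color $i$ stands for a path that alternates with respect to $M_i$ and whose first and last edges are in $M_i$. An edge of another color stands for a path that also alternates with respect to $M_i$, but whose first and last edges are not in $M_i$. An $i$-alternating cycle of $F$ would thus give a cycle of $U$ of the kind excluded above. By Lemma~\ref{le:tricolored}, $|W|\leq 3084$.
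\end{proof}

We can now prove the two main results of this section.

\begin{theorem}\label{th:size}
Every confluent graph with $m$ edges has a skeleton with $|N|\leq 2m+3084\binom{m+1}{3}$, and hence a confluent drawing with $O(m^3)$ junctions.
\end{theorem}

\begin{proof}
By Lemma~\ref{le:skeleton} a skeleton exists. Choose one, $H$, with the least total number of nodes and edges. Deleting an edge preserves planarity and creates no perfect matching, so every edge of $H$ is forced by some member of $\mathcal X$. Two edges with a common end cannot be forced by the same member.

An edge at a vertex $u\in V$ can only be forced by a set containing $u$. Hence $\deg_H(u)\leq\deg_G(u)$, and at most $2m$ nodes of $N$ have a neighbor in $V$.

Let $w$ be any other node of $N$. It is not isolated, because $H_\emptyset$ has a perfect matching. If it has degree one, delete it together with its neighbor. If it has degree two, contract both its edges and delete loops and duplicate edges. Both operations involve only nodes of $N$ and preserve planarity. For every $X\subseteq V$, they also preserve whether $H_X$ has a perfect matching. For the contraction, this holds because a perfect matching pairs $w$ with one of its neighbors and pairs the other neighbor with a fourth node. By minimality, $w$ has degree at least three.

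Three edges at $w$ are forced by three distinct members of $\mathcal X$. Since $|\mathcal X|=m+1$, Lemma~\ref{le:triple} shows that there are at most $3084\binom{m+1}{3}$ such nodes $w$. The drawing is provided by Lemma~\ref{le:skeleton}.
\end{proof}

\begin{theorem}\label{th:complete}
{\sc Confluence} and {\sc Strong Confluence} are \NP-complete.
\end{theorem}

\begin{proof}
Both problems are \NP-hard by Theorem~\ref{th:hard}, and {\sc Strong Confluence} is in \NP{} by~\cite{hpss}. By Lemma~\ref{le:skeleton} and Theorem~\ref{th:size}, a graph is confluent if and only if it has a skeleton of polynomial size. A skeleton can be verified in polynomial time by one planarity test and $\binom{|V|}{2}+1$ runs of Edmonds' matching algorithm~\cite{edmonds}.
\end{proof}

\section{A Confluent Graph that is not Strongly Confluent}\label{se:separation}

In this section we show that the convention on self-intersections matters. To fix the cyclic order of some vertices we use a subdivided planar frame, as in the reductions of~\cite{ilr,strict}. We also use the following form of the Hanani--Tutte theorem~\cite{tutte}: under every continuous map of a non-planar graph to the plane, the images of some two independent edges meet.

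The \emph{core} is the graph on $\{a,b,c,d,x,y\}$ with the edges $ab$, $ad$, and $cd$, and with all edges between $\{x,y\}$ and $\{a,b,c,d\}$. Its non-adjacent pairs are $ac$, $bc$, $bd$, and $xy$. The \emph{frame} is a wheel with rim $(x,y,d,c,b,a)$ and a new center, in which every edge is subdivided three times. Let $G^\star$ be the union of the core and the frame.

\begin{theorem}\label{th:separation}
The graph $G^\star$ is confluent but not strongly confluent.
\end{theorem}

\begin{proof}
Place $x,y,d,c,b,a$ in this order on a circle, and draw the frame outside it with one arc per edge. Inside, draw a triangle of junctions $p,q,r$. Join $p$ to $a$ and $b$, join $q$ to $c$ and $d$, and join $r$ to $x$ and $y$. Naming each arc by its other end, choose the sides
\[
p:\ \{a,r\},\{b,q\};\qquad q:\ \{d,r\},\{c,p\};\qquad r:\ \{x,y\},\{p,q\}.
\]
All of them are consecutive. Up to reversal, the simple smooth walks inside the circle are $apb$, $dqc$, $apqd$, and, for $z\in\{x,y\}$, the walks $zrpb$, $zrqc$, $zrpqd$, and $zrqpa$. They give exactly the core, so $G^\star$ is confluent.

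Suppose that $G^\star$ has a strongly confluent drawing, and fix a route for each edge. Let $P$ be the route from $a$ to $d$, $Q$ the route from $x$ to $b$, and $Q'$ the route from $c$ to $y$. No frame edge lies on a $4$-cycle, so by Lemma~\ref{le:splice} its route avoids the routes of all edges independent of it. The frame together with $ad$ and $xb$ contains a subdivision of $K_5$. By the Hanani--Tutte theorem, $P$ and $Q$ share a junction $j$. In the same way, $P$ and $Q'$ share a junction $j'$. Fix one passage of $P$ and of $Q$ through $j$, and one passage of $P$ and of $Q'$ through $j'$.

The routes $P$ and $Q$ pass through $j$ in the same direction. Otherwise, following $P$ backwards from $d$ to $j$ and then $Q$ forwards would give a smooth walk from $d$ to $b$. Likewise, $P$ and $Q'$ pass through $j'$ in the same direction, since otherwise following $P$ from $a$ to $j'$ and then $Q'$ backwards would give a smooth walk from $a$ to $c$.

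If the passage of $P$ through $j$ comes no later than its passage through $j'$, then following $Q$, $P$, and $Q'$ gives a smooth walk from $x$ to $y$. Otherwise, following $Q'$, $P$, and $Q$ gives a smooth walk from $c$ to $b$. Neither pair is an edge, a contradiction.
\end{proof}

\section{Conclusions and Open Problems}\label{se:conclusions}

We have shown that the confluent graphs and the strongly confluent graphs form different classes, and that recognizing either class is \NP-complete. The proofs suggest the following questions.

\begin{enumerate}
\item Does recognition remain \NP-hard for graphs of bounded degree? Our reduction needs large bicliques in order to permute the strands freely.
\item How many junctions does a confluent graph with $n$ vertices need in the worst case? Theorem~\ref{th:size} gives $O(n^6)$, whereas strict drawings have linear size~\cite{strict}.
\item What is the complexity of recognition when all vertices must lie on the outer face? Our reduction uses both sides of the spine. For strict drawings, this question was asked in~\cite{strict}.
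\end{enumerate}

\end{document}
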